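\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ro}{r_{\mathrm{odd}}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\spn}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\title{Odd-Ramsey numbers of Hamilton cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For even $n$, the odd-Ramsey number $\ro(n,C_n)$ is the least number of colours in an edge-colouring of $K_n$ under which every Hamilton cycle uses some colour an odd number of times. Boyadzhiyska, Das, Lesgourgues, and Petrova proved that it lies between $(\frac{\sqrt2}{2}+o(1))\sqrt n$ and $\frac{3\sqrt2}{2}\sqrt n$. We give a short, self-contained proof of their theorem. The lower bound takes one exchange argument and the pigeonhole principle, and it comes out in the stronger form $\sqrt n-14$. A refinement of the pigeonhole count then determines $\ro(n,C_n)$ up to an additive constant.
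\end{abstract}

\section{Introduction}

A subgraph of an edge-coloured graph is \emph{even-coloured} if it has an even number of edges of each colour. The \emph{odd-Ramsey number} $\ro(n,H)$ of a graph $H$ is the least $r$ for which some $r$-edge-colouring of $K_n$ has no even-coloured copy of $H$. One colour suffices when $e(H)$ is odd, so the interest lies in graphs with an even number of edges.

The parameter comes from Alon's study of graph-codes~\cite{Alon}, and is a parity analogue of the generalised Ramsey numbers of Erd\H{o}s and Gy\'arf\'as~\cite{EG}. For fixed $H$ with a positive even number of edges, Versteegen~\cite{Ver} proved that $\ro(n,H)=\Omega(\log n)$. Complete bipartite graphs are treated in~\cite{BDLPbip,DW}, and a recent preprint of Zhang~\cite{Zhang} gives the bound $n^{o(1)}$ for every fixed clique.

Hamilton cycles were first considered by Boyadzhiyska, Das, Lesgourgues, and Petrova~\cite{BDLP}, who showed that $\ro(n,C_n)=\Theta(\sqrt n)$ for even $n$. Das and Wu~\cite{DW} have since made progress on two variants of the problem, but we know of no other proof of this result. Almost all of the work in it goes into the lower bound. The argument of~\cite{BDLP} finds long monochromatic even cycles and attaches parity switches to them in rounds, merging colours as it goes. It then describes the switch-free colouring that remains, joins the pieces together, and finally separates the merged colours.

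\subsection{Results}

Our purpose is to give a simple proof of the main theorem of~\cite{BDLP}.

\begin{theorem}[Boyadzhiyska--Das--Lesgourgues--Petrova~\cite{BDLP}]\label{thm:main}
For even $n\ge4$,
\[
\Big(\frac{\sqrt2}{2}+o(1)\Big)\sqrt n\le \ro(n,C_n)\le\frac{3\sqrt2}{2}\sqrt n .
\]
\end{theorem}

The construction in~\cite{BDLP} for the upper bound is already short, and we include it for completeness. We prove the lower bound in the following stronger form.

\begin{theorem}\label{thm:lower}
Let $r\ge1$, and let $n\ge r^2+28r$ be even. Then every $r$-colouring of $K_n$ has an even-coloured Hamilton cycle. Consequently, $\ro(n,C_n)>\sqrt n-14$ for all even $n\ge4$.
\end{theorem}

The proof takes about a page and quotes no outside result. It needs no monochromatic cycles, no merging of colours, and no structure theorem.

Two ingredients come from earlier work. The four-cycle switch is used in~\cite{BDLP}. The plan of discarding a few vertices, so that disjoint gadgets span the weights of all remaining gadgets, is that of Christoph, Knierim, Martinsson, and Steiner~\cite{CKMS}, who built on work of Letzter and Morrison~\cite{LM} on zero-sum directed cycles. In particular, Lemma~\ref{lem:span} is a special case of~\cite[Lemma~3.2]{CKMS}, for which we give a shortened version of their proof, and identity~\eqref{eq:fan} has a counterpart for triangles in their paper. Their cycles need not be spanning and avoid the discarded vertices. Our observation is that, when there are few colours, those vertices can be put back at no cost.

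The quadratic term in Theorem~\ref{thm:lower} comes from a single pigeonhole count. Counting more carefully shows that the construction of~\cite{BDLP} is optimal up to a bounded number of colours.

\begin{theorem}\label{thm:sharp}
For even $n\ge 4$, we have $\ro(n,C_n)=\min_t\,(2^t+n/2^t)+O(1)$, where $t$ ranges over the non-negative integers.
\end{theorem}

Hence $\ro(n,C_n)\ge2\sqrt n-O(1)$, which answers~\cite[Question~5.1]{BDLP} affirmatively. Taking $n=4^k$ and $n=2\cdot4^k$ shows that, along even $n$, the ratio $\ro(n,C_n)/\sqrt n$ has lower limit $2$ and upper limit $\frac{3\sqrt2}{2}$.

\paragraph{Notation.}
All colourings are of edges. We write $v_1v_2\ldots v_k$ for a path and $v_1v_2\ldots v_kv_1$ for a cycle. If $M$ is a family of subgraphs, then $V(M)$ is the set of vertices they cover.

\paragraph{Organisation of the paper.}
Sections~\ref{sec:upper} and~\ref{sec:lower} contain the whole proof of Theorems~\ref{thm:main} and~\ref{thm:lower}. Section~\ref{sec:sharp}, which is not needed for either, proves Theorem~\ref{thm:sharp}. Section~\ref{sec:remarks} treats odd $n$ and poses a question.

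\section{Upper bound}\label{sec:upper}

\begin{proposition}[{\cite[Proposition~2.1]{BDLP}}]\label{prop:upper}
For all integers $n\ge4$ and $t\ge0$, we have $\ro(n,C_n)<2^t+n/2^t$. In particular, $\ro(n,C_n)\le\frac{3\sqrt2}{2}\sqrt n$.
\end{proposition}

\begin{proof}
Let $T$ be a set of size $\lceil n/2^t\rceil$ with $T\cap\F^t=\{0\}$. Fix a vertex $v_0$, and give the other vertices $v$ distinct labels $(p(v),q(v))\in\F^t\times T$. Colour each edge $v_0v$ with $q(v)$, and each edge $uv$ avoiding $v_0$ with $p(u)+p(v)$. This uses at most $2^t+|T|-1<2^t+n/2^t$ colours.

Suppose that $C$ is an even-coloured Hamilton cycle, and let $x$ and $y$ be the neighbours of $v_0$ on $C$. The colours in $T\setminus\{0\}$ occur only at $v_0$, so $q(x)=q(y)$. The path $C-v_0$ is therefore even-coloured, and its colours sum to $0$ in $\F^t$. This sum telescopes to $p(x)+p(y)$, so $x$ and $y$ have the same label, a contradiction.

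For the last assertion, choose $t$ so that $\lambda=2^t/\sqrt n$ lies in $[1/\sqrt2,\sqrt2]$. Then $2^t+n/2^t=(\lambda+1/\lambda)\sqrt n\le\frac{3\sqrt2}{2}\sqrt n$.
\end{proof}

\section{Lower bound}\label{sec:lower}

\subsection{Main tool and proof outline}

Fix an $r$-colouring $\phi$ of $K_n$, and identify the colours with the standard basis vectors of $\F^r$. The \emph{weight} of a subgraph $F$ is $\phi(F)=\sum_{e\in E(F)}\phi(e)$. Thus $F$ is even-coloured exactly when its weight is $0$.

Let $Q=uvxyu$ be a four-cycle, and suppose that a Hamilton cycle contains the path $uvyx$. To \emph{flip} $Q$ is to replace this path by $uyvx$. The result is again a Hamilton cycle. Since the edges $uv,yx$ have been exchanged for $uy,vx$, its weight has changed by $\phi(Q)$.

\begin{definition}[Packing]
A \emph{packing} is a possibly empty family $M$ of vertex-disjoint four-cycles whose weights are linearly independent. We write $\spn M$ for the span of these weights.
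\end{definition}

We first find a small set $S$ and a packing $M$ outside it such that $\spn M$ contains the weight of every four-cycle avoiding $S$. We then write down a Hamilton cycle and cut it into four-cycles by chords from one vertex. If the neighbours of each vertex of $S$ are chosen suitably, the four-cycles that meet $S$ have weight $0$. The Hamilton cycle then has weight in $\spn M$, and flipping members of $M$ cancels this weight.

\subsection{An auxiliary result}

\begin{lemma}[cf.~\cite{CKMS}]\label{lem:span}
There are a set $S\subseteq V(K_n)$ and a packing $M$ in $K_n-S$ such that $|S|\le7(r-|M|)$ and every four-cycle in $K_n-S$ has its weight in $\spn M$.
\end{lemma}

\begin{proof}
Call a packing $M$ in a graph \emph{saturated} if no packing $N$ in that graph has $\spn N\supsetneq\spn M$. Consider the pairs $(S,M)$ for which $M$ is a saturated packing in $K_n-S$ and $|S|\le7(r-|M|)$. One such pair consists of $S=\emptyset$ and a largest packing in $K_n$. Choose a pair with $|M|$ minimum, and let $W=\spn M$.

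Suppose that some four-cycle $Q$ in $K_n-S$ has $\phi(Q)\notin W$. All packings in $K_n-S$ with span $W$ are saturated and have the same size, so we may assume that, among them, $M$ covers the fewest vertices of $Q$. Some $R\in M$ meets $Q$, as otherwise $M\cup\{Q\}$ would be a packing with a larger span. Put
\[
M'=M\setminus\{R\}\qquad\text{and}\qquad S'=S\cup V(R)\cup\big(V(Q)\setminus V(M)\big).
\]
Then $M'$ is a packing in $K_n-S'$, and $|S'|\le|S|+4+3\le7(r-|M'|)$. By the minimality of $|M|$, it is not saturated there, so some packing $N$ in $K_n-S'$ has $\spn N\supsetneq\spn{M'}$.

The cycles of $N\cup\{R\}$ are vertex-disjoint and avoid $S$, and their weights span a space containing $W$. A subfamily of them is a packing with the same span, so this space equals $W$ because $M$ is saturated. Hence $\spn{M'}\subsetneq\spn N\subseteq W$, and comparing dimensions gives $\spn N=W$. But $N$ avoids $S'$, so
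\[
V(N)\cap V(Q)\subseteq\big(V(M)\cap V(Q)\big)\setminus V(R).
\]
Thus $N$ covers fewer vertices of $Q$ than $M$ does, a contradiction.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $S$ and $M$ from Lemma~\ref{lem:span}, and let $W=\spn M$. Since $|S|+4|M|\le7r<n$, we can fix a vertex $v_0\notin S\cup V(M)$.

\medskip\noindent\textbf{Choosing neighbours.}
For each $s\in S$ in turn, we pick three new vertices $a_s,b_s,z_s$ outside $S\cup V(M)\cup\{v_0\}$. At every step, the number of vertices available is at least
\begin{equation}\label{eq:room}
n-1-|S|-4|M|-3(|S|-1)\ge n-28r+2,
\end{equation}
and so at least $r^2+2$. As $v$ varies, the vector $\phi(v_0v)+\phi(vs)$ takes at most $r^2$ values. Let $a_s$ and $b_s$ be two available vertices that give the same value, so that
\begin{equation}\label{eq:zero}
\phi(v_0\,a_s\,s\,b_s\,v_0)=0,
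\end{equation}
and let $z_s$ be any other available vertex.

\medskip\noindent\textbf{Building the cycle.}
List the vertices other than $v_0$ as $v_1,\dots,v_{n-1}$ in the following order: first a block $a_s,s,b_s,z_s$ for each $s\in S$, then a block $u,v,y,x$ for each cycle $uvxyu$ of $M$, and then all remaining vertices. The blocks have four terms each, so every vertex of $S$ has an even index. Let $C=v_0v_1\ldots v_{n-1}v_0$. Since $n$ is even,
\begin{equation}\label{eq:fan}
\phi(C)=\sum_{i=2,4,\dots,n-2}\phi(v_0\,v_{i-1}\,v_i\,v_{i+1}\,v_0),
\end{equation}
as the right-hand side counts each edge of $C$ once and each of the chords $v_0v_3,v_0v_5,\dots,v_0v_{n-3}$ twice. A term with $v_i\in S$ is $0$ by~\eqref{eq:zero}. Every other term is the weight of a four-cycle in $K_n-S$, and so lies in $W$. Therefore $\phi(C)\in W$.

\medskip\noindent\textbf{Correcting the parities.}
Write $\phi(C)=\sum_{Q\in M_0}\phi(Q)$ with $M_0\subseteq M$, and flip every $Q\in M_0$. The flips take place in disjoint blocks, so they produce a Hamilton cycle of weight $0$, as required.

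Finally, for any even $n\ge4$, it follows that $r=\ro(n,C_n)$ satisfies $n<r^2+28r<(r+14)^2$.
\end{proof}

Together with Proposition~\ref{prop:upper}, this proves Theorem~\ref{thm:main}.

\section{A sharper count}\label{sec:sharp}

The proof above gives slightly more than was stated.

\begin{remark}\label{rem:cosets}
In place of~\eqref{eq:zero}, it is enough that $\phi(v_0a_ssb_sv_0)\in W$. Suppose that $n>28r$ is even and that $\phi$ has no even-coloured Hamilton cycle. Then the choice of $a_s$ and $b_s$ must fail for some $s\in S$, even with this weaker requirement. By~\eqref{eq:room}, for this $s$ the vectors $\phi(v_0v)+\phi(vs)$ with $v\notin S\cup\{v_0\}$ meet more than $n-28r$ cosets of $W$.
\end{remark}

To count these cosets we use two classical theorems on sumsets; see~\cite[Chapters~5 and~6]{TV}.

\begin{theorem}\label{thm:sumsets}
Let $A$ be a non-empty subset of a finite abelian group.
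\begin{enumerate}
\item \textup{(Kneser)} If $H$ is the subgroup $\{h:h+A+A=A+A\}$, then $|A+A|\ge2|A+H|-|H|$.
\item \textup{(Pl\"unnecke)} If $|A+A|\le K|A|$, then $|A+A+A|\le K^3|A|$.
\end{enumerate}
\end{theorem}

In a vector space over $\F$, the first statement gives an integer $t\ge0$ with
\begin{equation}\label{eq:power}
|A|\le2^t\le|A+A|,
\end{equation}
which is also a case of a theorem of Yuzvinsky~\cite{Yuz}. Indeed, writing $|A+H|=k|H|$, we have $|A|\le k|H|$ and $(2k-1)|H|\le|A+A|$. Here $|H|$ is a power of two, and so is one of the integers $k,\dots,2k-1$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound we may assume that $n$ is large. Let $r=\ro(n,C_n)$. By Theorem~\ref{thm:main}, $r$ is also large, and $n\ge2r^2/9>28r$. Take an $r$-colouring $\phi$ with no even-coloured Hamilton cycle, and let $S$, $W$, $v_0$, and $s$ be as in Remark~\ref{rem:cosets}. Write $\psi$ for $\phi$ reduced modulo $W$. Put $U=V(K_n)\setminus(S\cup\{v_0\})$, let $f(v)=\psi(v_0v)$ for $v\in U$, and define
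\[
A=\{f(v):v\in U\},\qquad X=\{f(v)+\psi(vs):v\in U\}.
\]
The remark gives $|X|>n-28r$. Since $|X|\le r|A|$, we obtain $|A|>2r/9-28\ge(r+1)/5$.

For an edge $uv$ inside $U$, consider $\psi(uv)+f(u)+f(v)$. Its values on two adjacent edges $uv$ and $uw$ sum to $\psi(v_0vuwv_0)=0$, so it equals a constant $c$. That is,
\begin{equation}\label{eq:labels}
\psi(uv)=f(u)+f(v)+c\qquad\text{for all distinct }u,v\in U.
\end{equation}
(Such representations are familiar in zero-sum Ramsey theory; see, for example,~\cite[Section~3.4]{WW}.) Let $b$ be the number of colours that $\phi$ uses inside $U$. By~\eqref{eq:labels}, the set $A+A$ has at most $b$ non-zero elements. Hence $|A+A|\le b+1\le r+1\le5|A|$, and Theorem~\ref{thm:sumsets} gives $|A+A+A|\le125|A|$.

Now let $v\in U$. If the colour of $vs$ is used inside $U$, then $f(v)+\psi(vs)\in A+A+A+c$ by~\eqref{eq:labels}. The other $r-b$ colours contribute at most $(r-b)|A|$ elements to $X$. As $28r\le140|A|$, we conclude that
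\[
n<28r+|X|\le(r-b+265)|A|.
\]
With $t$ as in~\eqref{eq:power}, we have $|A|\le2^t\le b+1$, and therefore
\[
r>\frac n{|A|}+b-265\ge\frac n{2^t}+2^t-266.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\paragraph{An odd number of vertices.}
For $r\ge2$ and $n\ge2r^2+40r^{3/2}$ of either parity, \cite[Theorem~3.8]{BDLP} provides a Hamilton cycle in which at most one colour appears an odd number of times. The proof of Theorem~\ref{thm:lower} gives this for all $n\ge r^2+28r$. Indeed, suppose that $n$ is odd. At least $n-1-28r\ge r^2-1>r$ vertices other than $v_0$ lie in no block, so two of them are joined to $v_0$ in the same colour. List these two last. The sum in~\eqref{eq:fan} now stops at $i=n-3$ and gains the triangle $v_0v_{n-2}v_{n-1}v_0$, whose weight is the basis vector $\phi(v_{n-2}v_{n-1})$. Flipping cancels the rest of the sum as before.

\paragraph{The exact value.}
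We have not tried to optimise the constants $28$ and $266$. Since only an additive constant is left undetermined, one may hope for an exact answer.

\begin{question}
What is the exact value of $\ro(n,C_n)$ for large even $n$?
\end{question}

\end{document}
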